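\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cL}{\mathcal L}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\Large\bf Absence of collapse in the two-dimensional pseudo-gravity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the drift--diffusion equation for a flat cloud of cold atoms subject to the shadow force, an attractive force which has the divergence of gravity but no potential. Global solutions were known to exist when the mass $M_0$ is small compared with the diffusion coefficient $D$, and a collapse was conjectured when it is large. We prove that there is no collapse. For every $D>0$ and every non-negative integrable initial datum there is a unique global solution, and it satisfies $\|\rho(t)\|_{L^\infty}\le \mathcal C(M_0/D)/t$. The regularized problems converge without any smallness or symmetry assumption, and the trapped cloud has a smooth stationary state at every temperature. The rate $1/t$ is optimal, and $\mathcal C(M)$ grows at least like $e^{cM^2}$.
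\end{abstract}

\noindent{\small{\bf Key words.} Attractive forces. Convection--diffusion equations. Critical mass. Global existence.}

\section{Introduction}

A cloud of cold atoms absorbs part of the laser light that crosses it, so that each atom shades the others. The outcome is an attraction along the beams, known as the shadow effect \cite{Dal}. For a flat cloud lit along two perpendicular axes, the density $\rho(t,z)\ge0$, $z=(x,y)\in\R^2$, is modelled by
\begin{equation}\label{pde}
\partial_t\rho=\nabla\cdot\big(D\nabla\rho-F[\rho]\rho\big),\qquad \rho\big|_{t=0}=\rho_0,
\end{equation}
where $D>0$ plays the role of a temperature and $F=(F_1,F_2)$ is given by
\begin{equation}\label{force}
F_1[\rho]=-\int\sgn(x-x')\rho(t,x',y)\ud x',\qquad F_2[\rho]=-\int\sgn(y-y')\rho(t,x,y')\ud y'.
\end{equation}
The mass $M_0=\int\rho_0$ is conserved and $\nabla\cdot F[\rho]=-4\rho$. The Keller--Segel system with this divergence has the same scaling, and its solutions with finite second moment blow up as soon as $M_0>2\pi D$, see \cite{BDP}.

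Barr\'e, Marcos and Wilkowski \cite{BMW} considered \eqref{pde} in a harmonic trap. They observed that the entropy is controlled when $D/M_0>0.171$, and conjectured, on the basis of simulations, that the cloud collapses below $D/M_0\approx0.12$--$0.15$. This transition was later looked for experimentally \cite{Man}. Barr\'e, Crisan and Goudon \cite{BCG} constructed global solutions for bounded data, as limits of subsequences of regularized solutions, under the condition $D>2C_2M_0$, where $C_2$ is a Gagliardo--Nirenberg constant. They obtained uniqueness for data which are even in each variable and have Gaussian-type tails, and they raised the question of finite time singularities. We know of no global result for large $M_0/D$.

We show that the conjectured collapse does not occur. \emph{For all $D>0$ and all non-negative $\rho_0\in L^1(\R^2)$, problem \eqref{pde} has a unique global solution, and}
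\begin{equation}\label{decay}
\|\rho(t)\|_{L^\infty}\le\frac{\mathcal C(M_0/D)}{t}\qquad\text{for all }t>0.
\end{equation}
This is Theorem~\ref{main}. It removes the smallness, symmetry and moment conditions of \cite{BCG}.

The following formal computation, which is not used in the proofs, explains the difference with gravity. Take $D=1$ and put a point mass $M$ at the origin.
\begin{itemize}
\item In the Keller--Segel case the equilibrium density of test particles is $|z|^{-2M/\pi}$. It is integrable at infinity for large $M$, so the point mass retains its particles.
\item With \eqref{force} the force is carried by the axes, and a test particle, folded into a quadrant, is an obliquely reflected Brownian motion. Its equilibrium density is $|z|^{-\alpha}\cos(\alpha(\theta-\pi/4))$ with $\alpha=\frac4\pi\arctan\frac M2$, see \cite{VW,W}. Since $\alpha<2$ for every $M$, a point mass always leaks. It does so mainly along the diagonals, where escape currents were seen in \cite{BMW}.
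\end{itemize}
A true solution may have several peaks, which change size and pull each other at high speed. We proceed as follows.
\begin{enumerate}
\item Prove local upper and lower bounds whose constants depend only on the total mass (Section~\ref{sec:est}).
\item Show that a high peak forces the presence of a \emph{halo}: for each larger length $\ell$, there is a ball of radius $\ell$ on which $\rho\ge c\ell^{-2}$. Every dyadic scale then costs a fixed amount of mass, which gives \eqref{decay} (Section~\ref{sec:decay}).
\item Combine \eqref{decay} with a local theory in $L^1$ to obtain existence, uniqueness and the convergence of the regularized solutions (Section~\ref{sec:exist}).
\item Bound $\mathcal C$ from below and treat the trapped cloud (Section~\ref{sec:sym}).
\end{enumerate}

\section{A priori estimates}\label{sec:est}

Replacing $\rho$ by $D^{-1}\rho(t/D,z)$, we assume $D=1$ in all proofs. The mass is at most $M$, and $c,C$ denote positive constants that depend only on $M$ unless otherwise stated. We freely use translations and the scaling $\rho\mapsto r^2\rho(r^2t,rz)$, which preserve the equation and the mass. We write $B_r=B(0,r)$ and
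\begin{gather*}
Q_r(t,z)=[t-r^2,t]\times B(z,r),\qquad \mu_t(E)=\int_E\rho(t,z)\ud z,\\
\|f\|_{Y_p}=\|f\|_{L^p_yL^1_x}+\|f\|_{L^p_xL^1_y},\qquad X=L^1\cap Y_\infty\cap L^\infty .
\end{gather*}
In this section and the next, $\rho$ is a \emph{regular} solution: it is positive and smooth on a compact time interval, and all its derivatives are continuous in time with values in $X$. Then $F=F[\rho]$ and its derivatives are bounded, and $\rho\to0$ uniformly as $|z|\to\infty$. These qualitative bounds never enter the constants.

\subsection{Structure of the force}

We use three consequences of \eqref{force}. First, if $I\times J$ is a square of side $\ell$, then
\begin{equation}\label{Fsq}
\int_{I\times J}|F|\le2\ell\,\mu_t\big(\{x\in I\}\cup\{y\in J\}\big)\le 2M\ell .
\end{equation}
Second, $F=-2(\partial_y\Phi,\partial_x\Phi)$ with $\Phi=\frac14(\sgn\otimes\sgn)\star\rho$, so that $|\Phi|\le M/4$. Since $\nabla\cdot F\le0$, two integrations by parts give, for $g\ge0$ and a weight $\eta\ge0$,
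\begin{equation}\label{drift}
-\int\eta\,F\cdot\nabla g\le\int g\,F\cdot\nabla\eta\le M\int\big(|\nabla g||\nabla\eta|+g|\nabla^2\eta|\big).
\end{equation}
Third, $\rho F_1=\partial_xA_1$ and $\rho F_2=\partial_yA_2$, where the \emph{stresses}
\[
A_1=\int_{-\infty}^x\rho\ud x'\int_x^{\infty}\rho\ud x',\qquad A_2=\int_{-\infty}^y\rho\ud y'\int_y^{\infty}\rho\ud y'
\]
are non-negative. Hence, for $\phi\in C_c^2(\R^2)$,
\begin{equation}\label{virial}
\ddt\int\rho\phi=\int\big(\rho\Delta\phi-A_1\partial_x^2\phi-A_2\partial_y^2\phi\big).
\end{equation}

\subsection{Upper and lower bounds for the linear equation}

Set $\cL u=\partial_tu-\Delta u+F\cdot\nabla u$. The equation reads $\cL\rho=4\rho^2$, so $\rho$ is a supersolution. The next two lemmas follow the methods of De Giorgi, Nash and Moser \cite{LSU,Mos}. For related results on drifts which are derivatives of bounded functions, or whose divergence has a sign, see \cite{Osa,SSSZ,NU,KV}.

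\begin{lemma}\label{upper}
If $u$ is smooth and $\cL u\le16r^{-2}u$ on $Q_r(t,z)\cap\{u>0\}$, then
\[
u(t,z)\le Cr^{-4}\iint_{Q_r(t,z)}u_+ .
\]
\end{lemma}

\begin{proof}
Take $r=1$ and $t=0$. After multiplication by $e^{-16s}$, where $s$ is the time variable, we have $\cL u\le0$ on $\{u>0\}$. Let $v=(u-k)_+$ with $k\ge0$, and let $0\le\zeta\le1$ be a smooth cut-off. By \eqref{drift} with $g=v^2$ and $\eta=\zeta^2$,
\[
\ddt\int v^2\zeta^2+\int|\nabla v|^2\zeta^2\le C\int v^2\big(|\partial_t\zeta|+|\nabla\zeta|^2+|\nabla^2\zeta|\big).
\]
These are the Caccioppoli inequalities of the heat equation. De Giorgi's iteration \cite[Ch.~II, \S6]{LSU} uses nothing else, and gives $\sup_{Q_a}u_+\le C(b-a)^{-2}\|u_+\|_{L^2(Q_b)}$ for $\frac12\le a<b\le1$. The right side is at most $\frac12\sup_{Q_b}u_++C(b-a)^{-4}\|u_+\|_{L^1(Q_1)}$, and the usual iteration over the radii removes the first term.
\end{proof}

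\begin{lemma}[Spreading of positivity]\label{lower}
Let $R\ge1$ and $1/R\le t\le R$. Let $u\ge0$ be smooth and bounded, with bounded derivatives, and let $\cL u\ge0$ on $[0,t]\times\R^2$. If $u(0)\ge\Lambda$ on a subset of $B_R$ of measure at least $1/R$, then $u(t)\ge c(M,R)\Lambda$ on $B_R$.
\end{lemma}

\begin{proof}
Take $\Lambda=1$. For $L\ge1$ let $w=f(u)$, where $f(u)=\log\frac{1+u}{e^{-L}+u}$. Since $f'\le0$ and $f''\ge f'^2$, we have $\cL w\le-|\nabla w|^2$. Moreover $0\le w\le L$, and $w\le1$ where $u\ge1$. Let $\eta$ be the probability density proportional to $e^{-\sqrt{1+|z|^2}}$, and $W=\int w\eta$. By \eqref{drift},
\[
W'+\frac12\int|\nabla w|^2\eta\le C(W+1)\le 2CL .
\]
With $4\theta=R^{-1}\inf_{B_R}\eta$ we have $W(0)\le(1-4\theta)L+1$. Fix $\tau_0\le1/R$ with $2C\tau_0\le\theta$, and let $\tau\in[\tau_0/2,\tau_0]$ and $L\ge1/\theta$. Then $W\le(1-2\theta)L$ on $[0,\tau]$, and the Poincar\'e inequality for the log-concave weight $\eta$ yields
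\[
\int_0^{\tau}\!\!\int\big(w-(1-2\theta)L\big)_+^2\,\eta\le C\int_0^\tau\!\!\int|\nabla w|^2\eta\le CL .
\]
Lemma~\ref{upper} gives $w(\tau)\le(1-2\theta)L+C(M,R)\sqrt L$ on $B_R$. If $L=L(M,R)$ is large, we get $w(\tau)\le(1-\theta)L$, and thus $u(\tau)\ge e^{-L}$ on $B_R$. Finally, $t$ is a sum of at most $2R/\tau_0$ such steps.
\end{proof}

We shall often apply Lemma~\ref{lower} through the following remark, valid for any ball $B$:
\begin{equation}\label{cheb}
\rho(t)\le\Lambda\text{ on }B\ \text{ and }\ \mu_t(B)\ge m\quad\Longrightarrow\quad\Big|B\cap\Big\{\rho(t)\ge\frac m{2|B|}\Big\}\Big|\ge\frac m{2\Lambda}.
\end{equation}

\subsection{Peaks of the density}

\begin{lemma}\label{peak}
There are constants $\kappa,m_*>0$, depending only on $M$, with the following properties.
\begin{itemize}
\item[i)] If $\rho(t,z)=r^{-2}$ and $\rho\le4r^{-2}$ on $Q_{r/4}(t,z)$, then $\rho\ge\kappa r^{-2}$ on $[t-\kappa r^2,t]\times B(z,r)$, and $\mu_t(B(z,r/4))>m_*$.
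\item[ii)] If $\mu_s(B(z,r))\le m_*$ for all $s\in[t-r^2,t]$, then $\rho(t,z)\le r^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Take $r=1$. Lemma~\ref{upper} gives $\iint_{Q_{1/4}}\rho\ge c$. As $\rho\le4$ there, we find $s\in[t-\frac1{16},t-c']$ with $\mu_s(B(z,\frac14))\ge c'$. Now \eqref{cheb} and Lemma~\ref{lower} give $\kappa$, and we take $m_*=\kappa/6$.

ii) We use a point selection as in \cite{PQS}. Let $d(s,z')=r-\max(|z'-z|,\sqrt{t-s})$ and let $(s,z')$ maximize $d^2\rho$ on the closure of $Q_r(t,z)$. If the maximum exceeded $1$, then $\ell=\rho(s,z')^{-1/2}<d(s,z')$. On $Q_{\ell/4}(s,z')\subset Q_r(t,z)$ we would have $d\ge\frac34d(s,z')$, hence $\rho\le4\ell^{-2}$. Then i) would contradict the assumption. So $r^2\rho(t,z)\le1$.
\end{proof}

\section{The decay estimate}\label{sec:decay}

\begin{theorem}\label{apriori}
For every $M>0$ there is $\mathcal C(M)<\infty$ such that every regular solution on $[0,T]$ with mass at most $M$ satisfies $T\|\rho(T)\|_{L^\infty}\le\mathcal C(M)$.
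\end{theorem}

\subsection{Preparing for the decay estimate: escape through a quadrant}

The next lemma is the rigorous counterpart of the inequality $\alpha<2$. A source at scale $1$, placed at the corner of a force-free quadrant, produces a density of order $K^{-2}$ at distance $K$, even if the sides absorb. By Lemma~\ref{lower} the sides are in fact additional sources, one for each dyadic scale. This gains a factor $\log K$.

\begin{lemma}\label{quad}
Let $R\ge1$. There is $c_R=c(M,R)>0$, and for every integer $K\ge16$ there is $\omega_K=\omega_K(M,R)>0$, such that the following holds. Let $\rho$ be regular on $[0,10K^2]$, with
\[
\int_0^{10K^2}\omega(t)\ud t\le\omega_K,\qquad\text{where }\ \omega(t)=\mu_t\big(\{0\le x\le K\}\cup\{0\le y\le K\}\big).
\]
Assume that $\rho\ge\Lambda_j\ge0$ on $[j,j+1]\times B_1$ for the integers $0\le j<2K^2$. Then
\[
\rho(10K^2)\ge c_R\,\frac{\log K}{K^4}\sum_j\Lambda_j\qquad\text{on }B_{RK}.
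\]
\end{lemma}

\begin{proof}
Here $c$ may depend on $R$, but not on $K$. We may assume $\Lambda=\sum\Lambda_j>0$. Set $u=\rho/(\Lambda+\rho)$. By concavity $\cL u\ge0$. Moreover $0<u<1$, and $u\ge\Lambda_j/(2\Lambda)$ on $[j,j+1]\times B_1$. Therefore
\begin{equation}\label{source}
\int_0^{2K^2}\!\!\int_0^1x\,u(s,x,0)\ud x\ud s\ge\frac14 .
\end{equation}
We claim that, for $2\le L\le K$ and $2L^2\le t\le10K^2$,
\begin{equation}\label{rec}
\inf_{B_{RL}}u(t)\ge\frac c{L^4}\int_{(t-10L^2)_+}^{t-2L^2}\int_0^{L/2}x\,u(s,x,0)\ud x\ud s-\mathcal E,\qquad \mathcal E=C(M,R,K)\,\omega_K^{1/3}.
\end{equation}
Let $t'=t-L^2$ and $\Omega=(0,L)^2$. Let $\lambda$ be a median of $u(t')$ on $(L/4,3L/4)^2$, and let $E$ be a subset of that square, of measure $L^2/8$, on which $u(t')\le\lambda$. Put $\phi(s)=e^{(t'-s)\Delta}\mathbf 1_E$, with Dirichlet conditions on $\partial\Omega$. Testing $\cL u\ge0$ with $\phi$ gives
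\[
\lambda|E|\ge\int_0^{t'}\!\!\int_{\partial\Omega}u\,|\partial_n\phi|-\int_0^{t'}\!\!\int_\Omega\big(|F||\nabla\phi|+4\rho\phi\big).
\]
By odd reflection, $|\nabla\phi|\le C(t'-s)^{-1/2}$. By \eqref{Fsq}, H\"older's inequality and $\omega\le M$, the last integral is at most
\[
CK\int_0^{t'}\big(1+(t'-s)^{-1/2}\big)\,\omega(s)\ud s\le C(M,K)\,\omega_K^{1/3}.
\]
The Dirichlet heat kernel of $(0,L)$ at a time $\tau\ge L^2$ is at least $L^{-1}e^{-\pi^2\tau/L^2}\sin\frac{\pi x}L\sin\frac{\pi x'}L$, as one sees from its sine series and $|\sin n\theta|\le n|\sin\theta|$. Hence $\phi\ge c\sin\frac{\pi x}L\sin\frac{\pi y}L$ for $L^2\le t'-s\le9L^2$, and then $\partial_y\phi(s,x,0)\ge cx/L^2$ for $0\le x\le L/2$. This bounds $\lambda$ from below. Since $u(t')\ge\lambda$ on a subset of $\Omega$ of measure $L^2/8$, Lemma~\ref{lower} gives $u(t)\ge c\lambda$ on $B_{RL}$, and \eqref{rec} follows.

We use \eqref{rec} twice. For $2\le x\le K/2$, take $L=x$ and integrate in $t$. Each $s\in[0,2K^2]$ contributes for $t\in[s+2x^2,s+10x^2]\subset[0,8K^2]$, so \eqref{source} gives
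\[
\int_0^{8K^2}u(t,x,0)\ud t\ge\frac c{x^2}-8K^2\mathcal E .
\]
Then take $L=K$ and $t=10K^2$:
\[
\inf_{B_{RK}}u(10K^2)\ge\frac c{K^4}\int_2^{K/2}\frac{\ud x}x-C(M,R)\,\mathcal E .
\]
We conclude by choosing $\omega_K$ small, since $\rho\ge\Lambda u$.
\end{proof}

\subsection{Preparing for the decay estimate: control of the stress}

In this subsection and the next we consider a peak which has no other peak on one side:
\begin{equation}\label{H}
\rho\text{ is regular on }[-2,0],\qquad\rho\le1\text{ on }[-2,0]\times\{x+y\ge4\},\qquad\mu_0(B_1)\ge m_* .
\end{equation}

\begin{lemma}\label{stress}
Assume \eqref{H} and let $\sigma(t)=\int_{B_{11}}(A_1+A_2)\ud z$. There is $\tau=\tau(M)\in(0,1]$ such that
\[
\int_{-1}^0\sigma(t)\ud t\le C,\qquad\mu_t(B_{10})\ge c\quad\text{for }-\tau\le t\le0 .
\]
\end{lemma}

\begin{proof}
Let $-1\le t\le0$ and $x+y\ge6$. Lemma~\ref{upper} applies to $\rho$ on $Q_1(t,x',y)$ for every $x'\ge x$. Integrating in $x'$ gives $\int_x^\infty\rho(t,x',y)\ud x'\le C$, hence $A_1\le C\int\rho(t,x',y)\ud x'$. The same argument applies to $A_2$. Thus, for $R\ge1$,
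\[
\int_{B_R\cap\{x+y\ge6\}}(A_1+A_2)\le CR .
\]
Let $\chi$ be a cut-off equal to $1$ on $(-\infty,6]$ and to $0$ on $[7,\infty)$, and set
\[
\phi_R=(x+R+1)_+^3\,(y+R+1)_+^3\,\chi(x+y).
\]
This function is supported in a triangle. On $\{x+y\le6\}$ the derivatives $\partial_x^2\phi_R$ and $\partial_y^2\phi_R$ are non-negative, and they are at least $1$ on the part of $B_R$ lying there. So \eqref{virial} gives
\[
\ddt\int\rho\phi_R+\int_{B_R}(A_1+A_2)\le C(M,R).
\]
The choice $R=11$ proves the first claim. With $R=1$ we get $\int\rho(t)\phi_1\ge m_*-C|t|$. Since $\phi_1$ is supported in $B_{10}$, the second claim follows.
\end{proof}

\subsection{Preparing for the decay estimate: the halo of an outermost peak}

\begin{prop}\label{halo}
If \eqref{H} holds, then $\rho\ge c$ on $[-c,0]\times B_1$.
\end{prop}

\begin{proof}
This is a stopping time argument with a Carleson packing condition. At most scales the peak is isolated and almost at rest, and Lemma~\ref{quad} transfers a lower bound to the next larger scale without loss. Each of the other scales costs a fixed factor. We choose constants $S$, $R$, $K$, $\delta$, $r_0$ in this order; all depend only on $M$.

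\medskip\noindent\emph{Step 1: the time intervals.} For $I=[a,a+r^2]$ set
\[
r_I=r,\qquad I^*=[a,a+10r^2],\qquad e(I,z)=r^2\inf_{B(z,r)}\rho(a+10r^2).
\]
Divide $[-\tau,-\tau/2]$ into equal intervals of length $10r_0^2$, with $r_0\le\delta$. By Lemma~\ref{stress}, one of them is an interval $I_0^*$ on which the average of $\sigma$ is at most $S_0=2C/\tau$. Divide $I_0$ into $K^2$ equal \emph{children}, and repeat indefinitely. Every interval $I$ so obtained satisfies $I^*\subset I_0^*$.

Call $I$ \emph{tense} if the average of $\sigma$ over $I^*$ exceeds $S=80S_0$. By the Hardy--Littlewood covering argument,
\begin{equation}\label{tense}
\Big|\bigcup_{I\text{ tense}}I\Big|\le\frac2S\int_{I_0^*}\sigma\le\frac{|I_0|}4 .
\end{equation}
Call $I$ \emph{bad} if the average over $I^*$ of
\[
\gamma_I(t)=\iint\big(\mathbf 1_{\delta r_I\le|x-x'|\le r_I/\delta}+\mathbf 1_{\delta r_I\le|y-y'|\le r_I/\delta}\big)\,\rho(t,z)\rho(t,z')\ud z\ud z'
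\]
exceeds $\delta^5$. In each generation a given time belongs to at most eleven intervals $I^*$. A given distance belongs to $[\delta r_I,r_I/\delta]$ for at most $1+2\log(1/\delta)$ generations. Hence, for some $N=N(M,\delta)$,
\begin{equation}\label{carl}
\sum_{I\text{ bad}}|I|\le\delta^{-5}\sum_I\int_{I^*}\gamma_I\le N|I_0| .
\end{equation}

\medskip\noindent\emph{Step 2: heavy pairs.} Call $(I,z)$ \emph{heavy} if $\mu_t(B(z,r_I))>m_*$ for some $t\in I$. The centres used below will lie in $B_{10+8Rr_0}$, and we take $\delta\le1/(16R)$. All the cut-offs below are then supported in $B_{11}$.

Let $(I,z)$ be heavy and $I$ not tense. Applying \eqref{virial} to a cut-off between $B(z,Rr_I)$ and $B(z,2Rr_I)$, we see that the localized mass varies by at most $C(M+S)/R^2$ over $I^*$. We fix $R\ge1$ so large that
\begin{equation}\label{persist}
\mu_t\big(B(z,2Rr_I)\big)\ge m_*/2\qquad\text{for all }t\in I^* .
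\end{equation}
Next, there is $c_1=c_1(M,R,K)>0$ with the following property.
\begin{itemize}
\item[$(*)$] Let $J$ be a child of $I$, let $t$ be in the second half of $J$, and let $B\subset B(z,4Rr_I)$ be a ball with $\mu_t(B)\ge m_*/4$. If $e(I,z)<c_1$, then $(J,z')$ is heavy for some $z'\in B$.
\end{itemize}
Indeed, if there is no such $z'$, Lemma~\ref{peak}-ii) with radius $r_J/2$ gives $\rho(t)\le4r_J^{-2}$ on $B$. Then \eqref{cheb} and Lemma~\ref{lower} bound $e(I,z)$ from below.

\medskip\noindent\emph{Step 3: passing to the children.} Let $(I,z)$ be heavy, $I$ not tense and $e(I,z)<c_1$. We claim that each child $J$ has a centre $z_J\in B(z,4Rr_I)$ such that $(J,z_J)$ is heavy and
\begin{equation}\label{step}
|I|\,e(I,z)\ge\theta_I\sum_J|J|\,e(J,z_J),\qquad\theta_I=\begin{cases}c_2&\text{if $I$ is bad},\\1&\text{otherwise},\end{cases}
\end{equation}
where $c_2=c_2(M,R,K)\in(0,1]$. If $I$ is bad, \eqref{persist} and $(*)$ provide the centres, and Lemma~\ref{lower} gives $e(I,z)\ge c_2e(J,z_J)$ for each $J$.

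Suppose that $I$ is not bad, and rescale so that $I=[0,1]$ and the centre is $0$. In this step $C$ depends neither on $K$ nor on $\delta$. Let $\chi$ be a cut-off between $B_{1/(4\delta)}$ and $B_{1/(2\delta)}$, and set
\[
m(t)=\int\rho\chi\ge\frac{m_*}2,\qquad\bar z(t)=\frac1{m(t)}\int z\rho\chi,\qquad z^*=\bar z(0).
\]
The Hessians of $\chi$ and $z\chi$ are $O(\delta^2)$ and $O(\delta)$, and $|\bar z|\le1/\delta$. Thus \eqref{virial} gives $|\bar z'|\le C\delta(M+\sigma)$, and $|\bar z-z^*|\le C\delta$ on $I^*$. Moreover
\[
2m\int|z-\bar z|^2\rho\chi=\iint|z-z'|^2(\rho\chi)(z)\,(\rho\chi)(z')\le2M^2\delta^2+\delta^{-2}\gamma_I(t).
\]
We have $\gamma_I(t)\le\delta^4$ for all $t\in I^*$ outside a set of measure at most $10\delta$. At these times $\int|z-z^*|^2\rho\chi\le C\delta^2$, so the measure $\rho\chi\ud z$ has mass at most $C\delta$ outside $B(z^*,\sqrt\delta)$. For small $\delta$, this and \eqref{persist} give
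\begin{equation}\label{rest}
\mu_t\big(B(z^*,\sqrt\delta)\big)\ge m_*/4,\qquad|z^*|\le3R .
\end{equation}
We require $2\sqrt\delta\le1/K$ and $20\delta<K^{-2}$. The second half of every child $J$ then contains one of these times, and $(*)$ provides $z_J\in B(z^*,1/K)$.

Let $z^\sharp=(x^\sharp,y^\sharp)=z^*+(1/K,1/K)$. By \eqref{rest} and the definition of $\gamma_I$, the set
\[
\{0\le x-x^\sharp\le1\}\cup\{0\le y-y^\sharp\le1\}
\]
has mass at most $4\delta^4/m_*$ at these times. The integral of its mass over $I^*$ is therefore at most $C\delta$.

Now move the origin to $z^\sharp$ and rescale so that the children become $J_j=[j,j+1]$, $0\le j<K^2$. In the notation of Lemma~\ref{quad} we have $\int\omega\le CK^2\delta$. As $|z_{J_j}|\le3$, Lemma~\ref{lower} gives $\rho\ge c\,e(J_j,z_{J_j})$ on $[j+11,j+12]\times B_1$, with $c$ independent of $K$. The ball in the definition of $e(I,z)$ lies in $B_{5RK}$. If $CK^2\delta\le\omega_K(M,5R)$, Lemma~\ref{quad} yields
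\[
e(I,z)\ge c\,c_{5R}\log K\cdot\frac1{K^2}\sum_Je(J,z_J).
\]
We fix $K$ such that $c\,c_{5R}\log K\ge1$, and then $\delta$ satisfying all the above conditions. This proves \eqref{step}.

\medskip\noindent\emph{Step 4: conclusion.} If no pair $(I_0,z)$ with $z\in B_{10}$ is heavy, then $\rho\le r_0^{-2}$ on $B_{10}$ at the end of $I_0$, by Lemma~\ref{peak}-ii). In this case Lemma~\ref{stress}, \eqref{cheb} and Lemma~\ref{lower} prove the proposition.

Otherwise, start from a heavy pair $(I_0,z_{I_0})$ with $z_{I_0}\in B_{10}$ and apply Step 3 repeatedly. Stop at $(I,z_I)$ when $I$ is tense or $e(I,z_I)\ge c_1$. The centres move by at most $\sum_n4Rr_0K^{-n}\le8Rr_0$, as announced. Since $\rho$ is bounded, very short intervals are never heavy. So the process ends, and the stopped intervals partition $I_0$. Let $b(I)$ be the number of bad strict ancestors of $I$. By \eqref{step} and \eqref{carl},
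\[
|I_0|\,e(I_0,z_{I_0})\ge\sum_{I\text{ stopped}}c_2^{\,b(I)}|I|\,e(I,z_I),\qquad\sum_{I\text{ stopped}}b(I)|I|\le N|I_0| .
\]
In view of \eqref{tense}, at least half of $I_0$ is covered by stopped intervals which are not tense and have $b(I)\le4N$. Hence $e(I_0,z_{I_0})\ge\frac12c_1c_2^{4N}$. Lemma~\ref{lower} now gives $\rho\ge c$ on $[-\tau/4,0]\times B_1$.
\end{proof}

\subsection{Preparing for the decay estimate: selection of the peak}

We remove assumption \eqref{H} by touching the region of high density with a receding half-plane.

\begin{prop}\label{select}
There is $c_*=c_*(M)>0$ such that, if $\rho$ is regular on $[0,1]$ and $\|\rho(1)\|_{L^\infty}\ge1$, then $\rho(1)\ge c_*$ on some ball of radius $1$.
\end{prop}

\begin{proof}
\emph{Step 1: the barrier.} Let $g(t)=\beta t^{1/4}$, where $\beta\ge256$ will depend only on $M$. Write $r=\rho(t,z)^{-1/2}$. The set $\{(t,z):r^2\le t\le1\}$ is compact and non-empty. On this set, maximize
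\[
x+y-r+g(t-r^2).
\]
After a translation the maximum is attained at $(t_0,0)$. Let $r_0=\rho(t_0,0)^{-1/2}$ and $a=t_0-r_0^2\ge0$. The maximized expression decreases with $r$, so for $0<\ell^2\le t\le1$,
\begin{equation}\label{barrier}
x+y-\ell+g(t-\ell^2)\ge g(a)-r_0\quad\Longrightarrow\quad\rho(t,z)\le\ell^{-2}.
\end{equation}

\medskip\noindent\emph{Step 2: a halo at the contact point.} Set $r_1=a^{3/4}/\beta$ and $\ell_0=\max(r_0,r_1)\le1$. We claim that
\begin{equation}\label{deposit}
\rho\ge c\,\ell_0^{-2}\qquad\text{on }[t_0-c\ell_0^2,t_0]\times B_{\ell_0}.
\end{equation}
Taking $\ell=r_0/2$ in \eqref{barrier} gives $\rho\le4r_0^{-2}$ on $Q_{r_0/4}(t_0,0)$. Lemma~\ref{peak}-i) proves \eqref{deposit} if $r_0\ge r_1$, and gives $\mu_{t_0}(B_{\ell_0})>m_*$ in all cases.

Suppose that $r_0<r_1$. Since $r_1^2\le a/4$, for $t\in[t_0-2r_1^2,t_0]$ we have $t-r_1^2\ge a-3r_1^2\ge a/4$, and
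\[
g(a)-g(t-r_1^2)\le3r_1^2\,g'(a/4)\le3r_1 .
\]
By \eqref{barrier}, $\rho\le r_1^{-2}$ on $\{x+y\ge4r_1\}$ at these times. This is \eqref{H} at scale $r_1$, and Proposition~\ref{halo} gives \eqref{deposit}.

\medskip\noindent\emph{Step 3: the halo is left behind.} If $\ell_0\ge1/(4\beta)$, the proposition follows from \eqref{deposit} and Lemma~\ref{lower}. Otherwise $t_0<1/2$ and $s_1:=\beta^2\ell_0^2<1/16$. For $s_1\le s\le1/4$ define the increasing function
\[
d(s)=\frac{\beta s}{128(a+s)^{3/4}},\qquad\text{which satisfies}\quad\frac1{d(s)}\le128\Big(\frac{\ell_0}s+\frac1{\beta s^{1/4}}\Big)\le\frac1{\sqrt s}.
\]
We have $g(a+s/4)-g(a)\ge8d(s)$. Hence \eqref{barrier} with $\ell=\sqrt s/2$ gives
\begin{equation}\label{wake}
\rho\le4/s\qquad\text{on }[t_0+s/2,t_0+s]\times B_{3d(s)} .
\end{equation}
By \eqref{deposit} and Lemma~\ref{lower}, there is a smooth $u_1$, supported in $B_{\ell_0}$, with $0\le u_1\le\rho(t_0+s_1)$ and $\int u_1=\nu$, where $\nu=\nu(M,\beta)>0$. Let $u$ solve the linear problem
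\[
\partial_tu=\Delta u-\nabla\cdot(Fu),\qquad u(t_0+s_1)=u_1 .
\]
Then $0\le u\le\rho$, $\int u=\nu$ and $\cL u=4\rho u$. Let $t=t_0+s$ and $\ell=\sqrt{(s-s_1)/2}$. By \eqref{wake}, Lemma~\ref{upper} applies to $u$ on $Q_\ell(t,z)$ for every $z\in B_{2d(s)}$. Fubini's theorem and \eqref{Fsq} give
\[
\int_{B_{2d(s)}}|F|u\,(t)\le\frac C{\ell^4}\int_{t-\ell^2}^t\!\int u(t',z')\int_{B(z',\ell)}|F(t,z)|\ud z\ud z'\ud t'\le\frac{C\nu}{\sqrt{s-s_1}} .
\]
Let $\chi$ be a radially non-increasing cut-off between $B_1$ and $B_2$, and $U(s)=\int u(t_0+s,z)\chi(z/d(s))\ud z$. Then $U(s_1)=\nu$. The time derivative of the cut-off is non-negative, so
\[
U'(s)\ge-\frac{C\nu}{d(s)^2}-\frac{C\nu}{d(s)\sqrt{s-s_1}}\ge-\frac{C\nu}{\sqrt{s-s_1}}\Big(\frac{\ell_0}s+\frac1{\beta s^{1/4}}\Big),
\]
with $C$ independent of $\beta$. Integrating, we obtain
\[
U(1/4)\ge\nu-C\nu\Big(\frac{\pi\ell_0}{\sqrt{s_1}}+\frac4\beta\Big)\ge\nu\Big(1-\frac{8C}\beta\Big).
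\]
We fix $\beta$ so that the right side is at least $\nu/2$. At time $t_0+1/4\le3/4$, the ball $B_{2d(1/4)}\subset B_\beta$ has mass at least $\nu/2$, and $\rho\le16$ on it by \eqref{wake}. We conclude with \eqref{cheb} and Lemma~\ref{lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{apriori}}

Let $P=\|\rho(T)\|_{L^\infty}$ and suppose that $TP>1$. For $1/P\le\ell^2\le T$, apply Proposition~\ref{select}, rescaled, on $[T-\ell^2,T]$. It shows that $\rho(T)\ge c_*\ell^{-2}$ on a ball of radius $\ell$. In other words, $|\{\rho(T)\ge\lambda\}|\ge\pi c_*/\lambda$ for $c_*/T\le\lambda\le c_*P$. Therefore
\[
M\ge\int_0^\infty\big|\{\rho(T)\ge\lambda\}\big|\ud\lambda\ge\pi c_*\log(TP),
\]
and we may take $\mathcal C(M)=e^{M/(\pi c_*)}$. \qed

\section{Existence, uniqueness and convergence of $\rho^{(\eps)}$}\label{sec:exist}

A \emph{solution} on $[0,T)$ is a non-negative function $\rho\in C([0,T);L^1)\cap L^\infty_{\rm loc}((0,T);L^\infty)$ which satisfies \eqref{pde} in the sense of distributions. The product $F[\rho]\rho$ is locally integrable by \eqref{Fsq}. The regularized problem of \cite{BCG} is \eqref{pde} with $F[\rho]$ replaced by $F[G_\eps\star\rho]$, where $G_\eps$ is the centred Gaussian density of covariance $\eps^2\,\mathrm{Id}$. For data in $L^1\cap L^\infty$ it has a unique global solution $\rho^{(\eps)}$ \cite[Section~3]{BCG}.

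\begin{theorem}\label{main}
Let $D>0$ and let $\rho_0\in L^1(\R^2)$ be non-negative, with mass $M_0>0$.
\begin{itemize}
\item[i)] Problem \eqref{pde} has a unique solution on $[0,\infty)$. It is smooth and positive for $t>0$, conserves mass, depends continuously on $\rho_0$ in $L^1$, and satisfies \eqref{decay}. If $\rho_0$ is bounded, then $\rho$ is bounded on $(0,\infty)\times\R^2$.
\item[ii)] Let $0\le\rho_0^{(\eps)}\in L^1\cap L^\infty$ converge to $\rho_0$ weakly in $L^1$ as $\eps\to0$. Then $\rho^{(\eps)}(t)\to\rho(t)$ in $L^1\cap L^\infty$, locally uniformly in $t\in(0,\infty)$. If the data are bounded in $L^\infty$, the convergence also holds in $L^p((0,T)\times\R^2)$ for all $1\le p<\infty$ and $T<\infty$.
\end{itemize}
\end{theorem}

\subsection{Local theory}

We use Kato's method \cite{Kato}. Let $H_t$ be the heat kernel, $Hf(t)=H_t\star f$, and
\begin{gather*}
\mathcal B(u,v)(t)=-\int_0^t\nabla\cdot H_{t-s}\star\big(F[u]v\big)(s)\ud s,\\
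\tn u_T=\sup_{0<t<T}\Big(t^{1/4}\|u(t)\|_{Y_2}+t^{1/2}\|u(t)\|_{Y_\infty}+t\|u(t)\|_{L^\infty}\Big).
\end{gather*}
From \eqref{force} we have $\|F[u]\|_{L^\infty}\le\|u\|_{Y_\infty}$ and $\|F[u]v\|_{L^1}\le\|u\|_{Y_2}\|v\|_{Y_2}$. For $Z=Y_2,Y_\infty,L^\infty$, with $a=\frac14,\frac12,1$ respectively,
\[
\|\nabla H_t\star f\|_Z\le Ct^{-1/2}\min\big(t^{-a}\|f\|_{L^1},\|f\|_Z\big).
\]
Using the first bound for $s<t/2$ and the second for $s>t/2$, we find an absolute constant $C_0$ such that
\begin{equation}\label{bil}
\tn{\mathcal B(u,v)}_T+\sup_{t<T}\|\mathcal B(u,v)\|_{L^1}\le C_0\tn u_T\tn v_T .
\end{equation}
Since $\int_0^t(t-s)^{-1/2}s^{-1/2}\ud s=\pi$, we may also assume that
\[
\sup_{t<T}\|\mathcal B(u,v)\|_Z\le C_0\tn u_T\sup_{t<T}\|v\|_Z\qquad\text{for }Z=L^\infty\text{ and }Z=X .
\]
Moreover $\tn{Hf}_T\le C\min(\|f\|_{L^1},T^{1/4}\|f\|_X)$ for $T\le1$. By the Dunford--Pettis theorem, $\tn{Hf}_T\to0$ as $T\to0$, uniformly for $f$ in a weakly compact subset of $L^1$.

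Let $\eps\ge0$, with $G_0\star u=u$, and let $\tn{Hf}_T\le1/(8C_0)$. The map $u\mapsto Hf+\mathcal B(G_\eps\star u,u)$ is a contraction on the ball $\tn u_T\le1/(4C_0)$. Its fixed point belongs to $C([0,T];L^1)$, satisfies $\tn u_t\le2\tn{Hf}_t$ for $t\le T$, and is bounded by $2\|f\|_Z$ in $Z=L^\infty$ or $X$ if $f\in Z$. If $\rho$ and $\tilde\rho$ are the fixed points for $(0,f)$ and $(\eps,\tilde f)$, then \eqref{bil} gives
\begin{equation}\label{stab}
\tn{\tilde\rho-\rho}_T+\sup_{t<T}\|\tilde\rho-\rho-H(\tilde f-f)\|_{L^1}\le C\tn{H(\tilde f-f)}_T+C\tn{G_\eps\star\rho-\rho}_T .
\end{equation}
The bilinear map $(u,v)\mapsto F[u]v$ is bounded on $X$ and commutes with translations. The usual parabolic bootstrap therefore shows that $\rho$ is smooth for $t>0$. Its derivatives at time $t$ are bounded in $X$ in terms of $t$ and $\sup_{[t/2,t]}\|\rho\|_X$. For $0\le f\in C_c^\infty$ the maximum principle gives $\rho\ge0$, and \eqref{stab} extends this to all $f\ge0$. Mass is conserved. By the strong maximum principle, $\rho$ is regular on compact subintervals of $(0,T]$ if $f\not\equiv0$.

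\subsection{Uniqueness and global existence}

Let $\rho$ be any solution, with $\|\rho(t)\|_{L^1}\le M$. The marginal $n(t,y)=\int\rho\ud x$ satisfies
\[
\partial_tn=\partial_y^2n-\partial_yj,\qquad j=\int F_2\rho\ud x,\qquad|j|\le M\|\rho\|_{L^\infty}.
\]
To see this, test the equation with $\chi(x/R)\phi(t,y)$. The term containing $F_1$ is controlled by the integral of $n(t,y)\,R^{-1}\int_{|x|\le2R}\rho\ud x$ over the support of $\phi$, which tends to $0$ by dominated convergence. Duhamel's formula for both marginals now yields
\begin{equation}\label{marg}
\|\rho(t)\|_{Y_\infty}\le CM\Big(t^{-1/2}+t^{1/2}\sup_{[t/2,t]}\|\rho\|_{L^\infty}\Big).
\end{equation}
So $\rho$ is locally bounded in $X$ for $t>0$. Among solutions bounded in $X$, uniqueness follows from Duhamel's formula and the singular Gr\"onwall lemma. We then argue as Brezis \cite{Bre}. For small $s>0$, the function $\rho(s+\cdot)$ is the fixed point with datum $\rho(s)$, on a time interval independent of $s$. Letting $s\to0$ in \eqref{stab} identifies $\rho$ with the fixed point with datum $\rho_0$. This proves uniqueness.

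Apply Theorem~\ref{apriori} to the maximal solution on $[s,t]$, and let $s\to0$. This gives \eqref{decay}, and then \eqref{marg} gives
\begin{equation}\label{Ydecay}
\|\rho(t)\|_{Y_\infty}\le Ct^{-1/2}.
\end{equation}
The norm in $X$ thus stays bounded away from $t=0$, and the solution is global. Continuous dependence follows by iterating \eqref{stab}; the time step is uniform because $\rho([0,T])$ is compact in $L^1$. For bounded data, the local bound $2\|\rho_0\|_{L^\infty}$ and \eqref{decay} give boundedness for all times. This proves Theorem~\ref{main}-i).

\subsection{Convergence of the regularized solutions}

Along any sequence $\eps\to0$, the data $\rho_0^{(\eps)}$ form a relatively weakly compact subset of $L^1$. So the fixed points exist on a common interval $[0,T]$, and they coincide with $\rho^{(\eps)}$ by uniqueness for the regularized problem.

Both terms on the right of \eqref{stab} tend to $0$. Indeed, the contribution of the times $t<\tau$ is small with $\tau$, uniformly in $\eps$. For $t\ge\tau$ we use that $H_{\tau/2}\star(\rho_0^{(\eps)}-\rho_0)\to0$ in $L^1$ and that $\|G_\eps\star\rho-\rho\|_X\le C\eps\|\nabla\rho\|_X$. This gives locally uniform convergence on $(0,T]$. We restart from time $T/2$ and iterate, again with a uniform step on each bounded time interval. If the data are bounded in $L^\infty$, so is $\rho^{(\eps)}$ near $t=0$, and the convergence in $L^p$ follows. Theorem~\ref{main} is proved. \qed

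\medskip
Since \eqref{decay} involves only the mass, even a point mass disperses immediately.

\begin{coro}
For every finite non-negative measure $\nu$ on $\R^2$, there is a smooth non-negative solution of the equation on $(0,\infty)\times\R^2$ which satisfies \eqref{decay} and tends narrowly to $\nu$ as $t\to0$.
\end{coro}

\begin{proof}
Let $\rho_k$ be the solution with datum $H_{1/k}\star\nu$. By \eqref{Ydecay}, $\|F[\rho_k]\rho_k\|_{L^1}\le Ct^{-1/2}$. Hence
\[
\Big|\int\big(\rho_k(t)-\rho_k(0)\big)\phi\Big|\le C\big(t\|\Delta\phi\|_{L^\infty}+\sqrt t\,\|\nabla\phi\|_{L^\infty}\big).
\]
For each $t>0$ the sequence $\rho_k(t)$ is therefore tight. It is also bounded in $W^{1,1}$, so it is relatively compact in $L^1$. Extract a subsequence which converges at all the times $1/j$, $j\ge1$. Continuous dependence produces the solution, and the displayed inequality identifies its initial trace.
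\end{proof}

\section{Symmetric solutions and the trapped cloud}\label{sec:sym}

\subsection{Size of the constant}

We call a function \emph{symmetric} if it is even in $x$ and in $y$. By uniqueness, the flow preserves this property.

\begin{prop}\label{size}
Let $\rho_0$ be symmetric, with finite second moment, and let $M=M_0/D>0$. Then
\[
\limsup_{t\to\infty}\,t\|\rho(t)\|_{L^\infty}\ge\frac M{1568}\,e^{M^2/512}.
\]
\end{prop}

\begin{proof}
We use an interaction functional, in the spirit of the bilinear virial identities of \cite{PV}. Set
\begin{gather*}
m_2=\int|z|^2\rho,\qquad\mathcal I=\iint|x-x'||y-y'|\,\rho(z)\rho(z')\ud z\ud z',\\
U=\int|x-x'|\rho(x',y)\ud x',\qquad V=\int|y-y'|\rho(x,y')\ud y' .
\end{gather*}
For data in $C_c^\infty$ the solution decays rapidly in space, and \eqref{virial} gives
\[
m_2'=4M-2\int(A_1+A_2),\qquad\mathcal I'=4\int(\rho-A_1)V+4\int(\rho-A_2)U .
\]
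Since $\int\rho U=2\int A_1$ and $\int\rho V=2\int A_2$, we obtain $(\mathcal I+4m_2)'=16M-4\int(A_1V+A_2U)$. By approximation and Fatou's lemma, every solution with finite initial second moment satisfies
\begin{equation}\label{mor}
m_2(t)\le m_2(0)+4Mt,\qquad4\int_0^t\!\!\int(A_1V+A_2U)\le\mathcal I(0)+4m_2(0)+16Mt .
\end{equation}
Let $t$ be so large that $m_2(t)\le5Mt$, and suppose that $t\|\rho(t)\|_{L^\infty}\le\Lambda$. Choose $a$ with $\mu_t(\{|x|\le a\})=M/2$, and let $n(y)=\int_{|x|>a}\rho\ud x$. By symmetry, $A_1\ge n(y)^2/4$ for $|x|\le a$, and $V\ge|y|\int\rho(x,y')\ud y'$. Thus
\[
\int A_1V\ge\frac M8\int|y|\,n(y)^2\ud y .
\]
Let $\ell=M\sqrt t/(224\Lambda)$. Each of the sets $\{|z|>7\sqrt t\}$ and $\{|x|\le7\sqrt t,\ |y|\le\ell\}$ has mass at most $M/8$. So the integral of $n$ over $\ell<|y|\le7\sqrt t$ is at least $M/4$. The Cauchy--Schwarz inequality gives
\[
\int A_1V\ge\frac{M^3}{256\log(1568\Lambda/M)},
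\]
and the same bound holds for $\int A_2U$. If this is true for all large $t$, then \eqref{mor} forces $\log(1568\Lambda/M)\ge M^2/512$.
\end{proof}

\subsection{The harmonic trap}

The model for which collapse was conjectured in \cite{BMW} is
\begin{equation}\label{trap}
\partial_sv=\nabla\cdot\big(D\nabla v+zv-F[v]v\big).
\end{equation}

\begin{theorem}
Let $D>0$, $M_0>0$ and $M=M_0/D$. For every non-negative datum in $L^1$ with mass $M_0$, equation \eqref{trap} has a unique global solution, and
\[
\|v(s)\|_{L^\infty}\le\frac{2\,\mathcal C(M)}{1-e^{-2s}} .
\]
Moreover, \eqref{trap} has a smooth, positive, symmetric stationary solution $v_\infty$ of mass $M_0$, with
\[
\frac M{784}\,e^{M^2/512}\le\|v_\infty\|_{L^\infty}\le2\,\mathcal C(M).
\]
\end{theorem}

\begin{proof}
The change of unknown $v(s,z)=e^{2s}\rho\big(\frac12(e^{2s}-1),e^sz\big)$ turns \eqref{trap} into \eqref{pde}. The first claim thus follows from Theorem~\ref{main}.

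For the second we use a standard fixed point argument for semigroups, as in \cite{EMR}. Let $\mathcal K$ be the closed convex subset of $L^1$ made of the non-negative symmetric functions with mass $M_0$ and second moment at most $2DM_0$. By \eqref{mor}, the flow $S_s$ of \eqref{trap} preserves $\mathcal K$. For $s>0$ the map $S_s$ is continuous, and $S_s\mathcal K$ is tight and bounded in $W^{1,1}$, hence relatively compact. Schauder's theorem provides a fixed point $v_k$ of $S_{2^{-k}}$. As $v_k=S_1v_k$, a subsequence converges in $L^1$. The limit $v_\infty$ is fixed by $S_s$ for all dyadic $s$, so it is stationary. It corresponds to the solution $\rho=(1+2t)^{-1}v_\infty(z/\sqrt{1+2t})$ of \eqref{pde}. The two bounds follow from \eqref{decay} and Proposition~\ref{size}.
\end{proof}

The peak density of the trapped cloud is therefore finite at every temperature, but it grows at least like $\exp(cM_0^2/D^2)$ as $D\to0$. A simulation with fixed resolution could hardly distinguish such growth from a collapse. The upper bound for $\mathcal C(M)$ given by our proof is much larger than the lower bound of Proposition~\ref{size}. We do not determine the true growth of $\mathcal C(M)$, nor do we prove uniqueness for measure data or for the stationary state.

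\end{document}
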